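# Explicit and convergent form-factor series for the spin-zero operators of the XXZ chain in the antiferromagnetic massive regime

Claude

*Autonomous unpublished manuscript*

## Abstract

Göhmann, Kozlowski and Minin expanded the zero-temperature dynamical two-point functions of local spin-zero operators of the XXZ chain with $\Delta=\cosh\gamma>1$ in a series over particle-hole excitations. The integrands contain a function $\omega$ that was known only through a linear integral equation, and convergence was not established. We solve this equation for any number $\ell$ of particle-hole pairs. The solution is a ratio of determinants of sizes $\ell+1$ and $\ell$ with basic hypergeometric entries, and its denominator cancels against the universal weight. The residue of $\omega$ at zero twist is elementary, which gives an explicit series for the energy density. We then prove that the $\ell$th term is $O((e^{-\gamma}+\epsilon)^\ell)$ for every $\epsilon>0$. The series therefore converges for all spin-zero operators, all $\Delta>1$, all distances and all real times.

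## 1 Introduction

The aim of this paper is to complete the zero-temperature form-factor series of Göhmann, Kozlowski and Minin [1]. We make its integrands explicit for all local operators of spin zero, and we prove that it converges.

Thermal form-factor series for dynamical correlation functions go back to [2]. In the antiferromagnetic massive regime the zero-temperature amplitudes were first written in terms of Fredholm determinants [3] and later in terms of finite determinants [4, 5]. This gave explicit series for the local magnetization and, in [1, 6], for the magnetic current. For general spin-zero operators it was shown in [1] that the integrand is a universal weight times a part which the Fermionic basis [7, 8] expresses through two functions $\rho$ and $\omega$.

Two problems remained. The function $\omega$ was characterized by a linear integral equation, whose solution is the first open problem listed in [1]. It is needed already for the energy density. Moreover, to our knowledge, the convergence of the series had only numerical support [3, 5], even for the magnetization.

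There are related results in other settings. Boos and Göhmann [9] evaluated a one-variable companion of $\omega$ directly from the integral equation. Jimbo, Miwa and Smirnov [10] solved an analogous equation for the sine-Gordon model. Kozlowski [11] proved the convergence of form-factor series in the sinh-Gordon model, and we borrow from him the idea of bounding the terms by Coulomb-gas integrals. Here the rapidities are confined to circles and there is no exponential damping, so the bounds must be accurate at order $e^{O(\ell)}$.

The derivation of the series in [1] rests on a conjecture about Bethe root patterns and on interchanges of limits. We do not prove those steps. We take the series and the integral equation as defined there, and our theorems about them do not use the conjecture.

Section 2 recalls the series. In Section 3 we evaluate the Fredholm determinant of the integral equation (Theorem 1), solve the equation (Theorem 2) and treat the energy density. Convergence (Theorem 3) is proved in Section 4. Section 5 contains conclusions, and two lemmas are proved in the appendices.

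## 2 The form-factor series at zero temperature

### 2.1 Hamiltonian and basic functions

The Hamiltonian is $J\sum_j\{\sigma^x_{j-1}\sigma^x_j+\sigma^y_{j-1}\sigma^y_j+\Delta(\sigma^z_{j-1}\sigma^z_j-1)\}$ with $J>0$, supplemented by a longitudinal field below the lower critical field. We put $q=e^{-\gamma}$, $p=q^2$ and

$$(z)_n=(z;p^2)_n,\quad \theta(z)=(z)_\infty(p^2/z)_\infty,\quad \theta_p(z)=(z;p)_\infty(p/z;p)_\infty,\quad c(z)=\frac{z+1}{z-1}.$$

In sums over $n\ge1$ we abbreviate $x=p^n$. Contour integrals are taken with $dz/(2\pi iz)$ and residues with $dz/z$.

An excitation consists of $\ell$ holes $u_j$, $\ell$ particles $v_j$ and an index $k\in\{0,1\}$. Let $H_j=e^{2iu_j}$ and $P_j=e^{2iv_j}$, with

$$p<|P_j|<1<|H_j|<1/p. \tag{1}$$

Set $\eta=(-1)^ke^{i\sum_j(u_j-v_j)}$ and $s_n=\sum_j(H_j^n-P_j^n)$. The twist $\alpha$ enters through $a=q^{-\alpha}$, with $p<|a|<1/p$. Define

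$$W_+(z)=\prod_j\frac{(z/P_j)_\infty(pz/H_j)_\infty}{(z/H_j)_\infty(pz/P_j)_\infty},\qquad W_-(z)=\prod_j\frac{(pH_j/z)_\infty(p^2P_j/z)_\infty}{(p^2H_j/z)_\infty(pP_j/z)_\infty}, \tag{2}$$

$$W=\frac{W_+W_-}{\eta},\qquad e(z)=\frac{a\eta}{W_-(z)W_+(pz)},\qquad e_j=e(P_j),\qquad \nu_j=P_jW_+'(P_j). \tag{3}$$

In the notation of [1], $W(e^{2i\lambda})=1/w(\lambda)$ and $e(e^{2i\lambda})=e^{2\pi i\mathfrak z_0(\lambda)}$. The eigenvalue ratio is $\rho=1/W(1/q)$. The products (2) give

$$W(z)W(pz)=1,\qquad W_+(z)W_+(pz)=\prod_j\frac{1-z/P_j}{1-z/H_j}, \tag{4}$$

and, for small and large $|z|$ respectively,

$$\ln W_+(z)=\sum_{n\ge1}\frac{s_{-n}z^n}{n(1+x)},\qquad \ln W_-(z)=-\sum_{n\ge1}\frac{x\,s_nz^{-n}}{n(1+x)}. \tag{5}$$

A hat denotes the substitution $(H_j,P_j)\to(1/P_j,1/H_j)$ at fixed $a$ and $\eta$. Thus $\hat W(z)=1/W(1/z)$ and $\hat e(z)=e(1/z)$. In Sections 2 and 3 a bar denotes inversion of $a$ and of all $H_j,P_j$.

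### 2.2 The universal weight

Let

$$R_j(z)=\tfrac12\bigl(c(z/P_j)-c(z/pP_j)\bigr),\qquad \Omega_j(z)=\sum_{n\in\mathbb Z}a^{-2n}(W_+R_j)(p^{2n}z). \tag{6}$$

The sum converges because $R_j$ vanishes at $0$ and $\infty$. It is a bilateral series ${}_{2\ell}\psi_{2\ell}$,

$$\Omega_j(z)=W_+(z)R_j(z)\sum_{n\in\mathbb Z}\Bigl(\frac pa\Bigr)^{2n}\prod_{m}\frac{(z/H_m)_n\,(p^{1-2\delta_{jm}}z/P_m)_n}{(pz/H_m)_n\,(p^{2\delta_{jm}}z/P_m)_n}. \tag{7}$$

Define

$$\Phi_{ij}=\Omega_j(P_i)/\nu_i,\qquad \mathcal M_{ij}=\bar\Phi_{ij}-e_i\Phi_{ij}. \tag{8}$$

This is the matrix $\mathcal M_\alpha$ of [1, 5]. Indeed, at $z=P_i$ the terms of (6) with $n<0$ vanish, the term $n=0$ equals $\nu_i\delta_{ij}$, and for $n\geq1$

$$W_+(p^{2n}P_i)=-\nu_i\frac{(p)_n}{(p^2)_{n-1}}\prod_{m\ne i}\frac{(pP_i/P_m)_n}{(P_i/P_m)_n}\prod_m\frac{(P_i/H_m)_n}{(pP_i/H_m)_n}.$$

Term by term, $\Phi_{ii}$ is then the series $\Phi_1(P_i,\alpha)$ of [1], and $\Phi_{ij}=-\Psi_2(P_j,P_i,\alpha)$ for $i\neq j$.

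The universal weight is

$$\mathcal W_\alpha=\frac{(p;p)_\infty^4\,a\eta}{\theta_p(a\eta)^2}\,\Bigl(\det_{\ell}\frac1{\sin(u_i-v_j)}\Bigr)^{2}\,\Xi\,\det\mathcal M\,\det\hat{\mathcal M},\qquad \Xi=\prod_z\left[\frac{(p^2z)_\infty(p^2z;p^2,p^2)_\infty^2}{(pz)_\infty(pz;p^2,p^2)_\infty^2}\right]^{\pm1}. \tag{9}$$

Here $z$ runs over all $H_i/H_j$ and $P_i/P_j$ with exponent $+1$, and over all $H_i/P_j$ and $P_j/H_i$ with exponent $-1$. (In the arXiv version of [1] the argument $\lambda$ in $\Xi$ should read $\lambda-\mu$, as in [5].)

### 2.3 The operator-dependent part

Introduce

$$\langle g\rangle=\frac12\oint_{|s|=1}\frac{g}{W}+\frac12\sum_j\frac{g(P_j)}{P_jW'(P_j)(e_j-1)},\qquad \mathsf Kg(z)=\langle K(z/\cdot)\,g\rangle, \tag{10}$$

where $K(z)=a\,c(z/p)-a^{-1}c(pz)$. For $1<|\xi|<1/p$ let $f_a(z,\xi)=a\,c(z/p\xi)-W(\xi)c(z/\xi)$. In multiplicative variables the equations of [1, Sec. 4.3] with superscript $(-)$ are

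$$(1+\mathsf K)G(\cdot,\xi)=f_a(\cdot,\xi), \tag{11}$$

$$\Psi(\xi_1,\xi_2)=\bigl\langle f_{1/a}(\cdot,\xi_1)\,G(\cdot,\xi_2)\bigr\rangle-\bigl(W(\xi_1)-W(\xi_2)\bigr)c(\xi_1/\xi_2), \tag{12}$$

with $\mathcal G^{(-)}=iG$ and $\Psi^{(-)}=\Psi$.

In the equations with superscript $(+)$, the pair $(W,a)$ is replaced by $(1/W,1/a)$, the function $e$ is unchanged, and the sum in (10) runs over the holes with the opposite sign. The substitution $z\to1/z$ turns their kernel and measure into the hatted ones. By (4) it turns their two driving terms into $a^{\mp1}W(\xi)^{-1}\hat f_{a^{\pm1}}(\cdot,1/p\xi)$. Hence

$$\Psi^{(+)}(\xi_1,\xi_2)=\frac{\hat\Psi(1/p\xi_1,1/p\xi_2)}{W(\xi_1)W(\xi_2)}. \tag{13}$$

With $\zeta^2=\xi_1/\xi_2$ and $\psi(\zeta)=\frac12\zeta^{\mp\alpha}c(\zeta^2)$, the function $\omega$ is

$$\omega^{(\pm)}=2\zeta^{\mp\alpha}\Psi^{(\pm)}+\psi(q\zeta)-\psi(\zeta/q)+2\bigl(W^{\mp1}(\xi_1)-W^{\mp1}(\xi_2)\bigr)\psi(\zeta). \tag{14}$$

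We use the Fermionic basis [7, 8], as applied in [1], in the following form.

**(FB)** For a local spin-zero operator $X$, the form factor $F_X^{(\pm)}(\alpha)$ is a finite linear combination of products $\prod_i\partial^{n_i}W^{\mp1}\cdot\det(\partial_1^{k_i}\partial_2^{l_j}\omega^{(\pm)})$, with all arguments equal to $1/q$. The coefficients do not depend on the excitation and are meromorphic near $\alpha=0$.

Put $\mathcal F_X^{(\pm)}=\lim_{\alpha\to0}\gamma\alpha F_X^{(\pm)}(\alpha)$. The series of [1, Theorem 3] for the connected two-point function of $X$ and $Y$, at distance $m\geq0$ and time $t$, is an explicit staggered term plus $\sum_{\ell\ge1}I_\ell$, where

$$I_\ell(m,t)=\frac1{(\ell!)^2}\sum_{k=0,1}\int\frac{d^\ell u\,d^\ell v}{(2\pi)^{2\ell}}\;\mathcal W_0\,\mathcal F_X^{(-)}\mathcal F_Y^{(+)}\,\rho^m\,e^{it\sum_j(\varepsilon(u_j)-\varepsilon(v_j))}. \tag{15}$$

The dressed energy, without its field term, is $\varepsilon(\lambda)=-2J\sinh(\gamma)\,\vartheta_3\vartheta_4\,\vartheta_3(\lambda|q)/\vartheta_4(\lambda|q)$. The contours are horizontal segments of length $\pi$ just above $\operatorname{Im}u=-\gamma/2$ and $\operatorname{Im}v=\gamma/2$.

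## 3 Solution of the linear integral equation

### 3.1 Reduction to a difference equation

Let $\mathbb A=\{p<|z|<1\}$. The function $W$ is holomorphic on the closure of $\mathbb A$, and its zeros there are the $P_j$ and $pH_j$. We assume that these are distinct, and that $e_j\ne1$, $a^2\ne1$ and $a\eta\notin p^{\mathbb Z}$. The final formulae extend by analyticity.

Define $Sg(z)=a^{-1}g(pz)$ and $U=WS^{-1}$. By (4), $SW=W^{-1}S$ and $U^2=S^{-2}$.

Given $G$, put $\chi_\pm(z)=\langle c(z/\cdot)G\rangle$ for $|z|\lessgtr1$. Then $\chi_+$ has at most simple poles at the $P_j$, the function $\chi_-$ is holomorphic outside the unit circle, and

$$W(\chi_--\chi_+)=G,\qquad \operatorname{res}_{P_j}\chi_-=e_j\operatorname{res}_{P_j}\chi_+,\qquad \chi_+(0)+\chi_-(\infty)=0. \tag{16}$$

The first relation holds on the unit circle and continues $\chi_-$ into $\mathbb A$. By Liouville's theorem these properties determine the pair $\chi=(\chi_+,\chi_-)$.

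Since $\mathsf KG=S^{-1}\chi_--S\chi_+$, we have $(1+\mathsf K)G=\mathcal L\chi$, where

$$\mathcal L\chi=W(\chi_--\chi_+)+S^{-1}\chi_--S\chi_+=(1+U)(W\chi_--S\chi_+). \tag{17}$$

This factorization is what makes the equation solvable. It implies

$$(1-U)\mathcal L\chi=W(1-S^{-2})\chi_-+S^{-1}(1-S^2)\chi_+ . \tag{18}$$

For $R=r_0+\sum_jr_jR_j$ let $\tilde\chi[R]=(-S(W_+R),\,\eta R/W_-)$. Then $W\tilde\chi_-+S^{-1}\tilde\chi_+=0$. The residues at $P_j$ are $r_jW_+(pP_j)/a$ and $\eta r_j/W_-(P_j)$, and their ratio is the one required by (16). Hence

$$\chi^j=\Bigl(-\sum_{n\ge0}S^{2n+1}(W_+R_j),\ \ \eta\sum_{n\ge0}S^{-2n}(R_j/W_-)\Bigr) \tag{19}$$

annihilates the right-hand side of (18) and satisfies the last two conditions in (16).

**Lemma 1.** *We have $W\chi^j_--S\chi^j_+=\Omega_j$. The function $N_j=\mathcal L\chi^j$ is holomorphic on $\mathbb A$, is fixed by $U$, and satisfies $N_j(P_i)=-\nu_i\mathcal M_{ij}/e_i$.*

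*Proof.* The first claim follows from $W(p^2z)=W(z)$. Holomorphy and $UN_j=N_j$ follow from (17) and (18). From $1/W_-(pz)=\bar W_+(1/z)$ and $R_j(pz)=\bar R_j(1/z)$ we get $U\Omega_j(z)=(\eta/a)\bar\Omega_j(1/z)$. By (4), $\bar W_+(1/z)=aW_+(z)/(\eta e(z))$, so $\bar\nu_i=-a\nu_i/(\eta e_i)$. Therefore $N_j(P_i)=\nu_i(\Phi_{ij}-\bar\Phi_{ij}/e_i)$. ∎

### 3.2 The Fredholm determinant

We need a formula of Szegő type, which is proved in Appendix A.

**Lemma 2.** *Let $e=e_0\exp\sum_{n\ne0}v_nz^n$, with the sum holomorphic on the closure of $\mathbb A$, and let $Vh(z)=h(pz)/e(z)$. Let $\Pi_+$ and $\Pi_-$ project $L^2(|z|=p)$ onto the modes $n\ge0$ and $n<0$. Then*

$$\det(1-V\Pi_+-V^{-1}\Pi_-)=\theta_p(1/e_0)\exp\sum_{n\ge1}\frac{n\,v_nv_{-n}}{1-p^n}.$$

**Theorem 1.** *Let $Z=\exp\sum_{n\ge1}\frac{x^2s_ns_{-n}}{n(1-x)(1+x)^2}$. Then*

$$\mathcal D:=\prod_j(1-e_j)\cdot\det(1+\mathsf K)=\frac{a+\eta}{2a}\,\frac{\theta(a^2)}{\theta_p(a\eta)}\,Z\,\det\mathcal M. \tag{20}$$

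*Proof.* The operator $\mathsf K$ is trace class on the Hardy space $\mathcal Y=H^2(\mathbb A)$, since it maps into functions holomorphic on a larger annulus.

Let $\mathcal X$ be the space of pairs $\chi$ obeying the residue condition in (16). Here $\chi_+$ is of Hardy class in $|z|<1$ up to simple poles at the $P_j$. Likewise $\chi_-$ is of Hardy class in $|z|>p$ up to simple poles at the $P_j$ and $pH_j$. Define

$$\begin{aligned}
\mathcal P\chi&=\bigl(W(\chi_--\chi_+),\ \chi_+(0)+\chi_-(\infty)\bigr),&\mathcal P'\chi&=\bigl(\mathcal L\chi,\ \chi_+(0)+\chi_-(\infty)\bigr),\\
\mathcal R\chi&=\Bigl(\tfrac{W\chi_-+S^{-1}\chi_+}{W_+},\ (\operatorname{res}_{P_i}\chi_+)_i,\ \chi_-(\infty)\Bigr),&\mathcal Q(N,b)&=\Bigl(\tfrac{(1-U)N}{W_+},\ (N(P_i))_i,\ b\Bigr).
\end{aligned}$$

The first two maps take values in $\mathcal Y\oplus\mathbb C$, the last two in $L^2(|z|=p)\oplus\mathbb C^\ell\oplus\mathbb C$. By Section 3.1, $\mathcal P$ is an isomorphism and $\det(1+\mathsf K)=\det(\mathcal P'\mathcal P^{-1})$.

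The map $\mathcal R$ is an isomorphism as well. The preimage of $(h,0,0)$ is $(S(W_+\Pi_+h),\,\eta\Pi_-h/W_-)$. By Liouville's theorem, the kernel of its first component consists of the $\tilde\chi[R]$, on which the other components are $r_iW_+(pP_i)/a$ and $\eta r_0$. We now compute $\det(1+\mathsf K)$ as the ratio of $\det(\mathcal Q\mathcal P'\mathcal R^{-1})$ and $\det(\mathcal Q\mathcal P\mathcal R^{-1})$.

(i) Let $\mathcal B\chi=((1-S^2)\chi_+,(1-S^{-2})\chi_-)$. This map preserves polar parts and is diagonal on monomials, so $\det\mathcal B=(1-a^{-2})\theta(a^2)$.

By (18), $\mathcal Q\mathcal P'\mathcal B^{-1}$ and $\mathcal R$ have the same first component. It thus suffices to compare them on the $\tilde\chi[R]$. There the last component of $\mathcal Q\mathcal P'\mathcal B^{-1}$ is $r_0(a+\eta)/(1-a^2)$. For $r_0=0$ the middle one is $\sum_jN_j(P_i)r_j$. Hence

$$\det(\mathcal Q\mathcal P'\mathcal R^{-1})=-\frac{a+\eta}{a^2\eta}\,\theta(a^2)\,\frac{\det N_j(P_i)}{\prod_jW_+(pP_j)/a}.$$

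(ii) The middle component of $\mathcal Q\mathcal P\chi$ is $P_iW'(P_i)(e_i-1)\operatorname{res}_{P_i}\chi_+$. The constant pair $(1,1)$ is mapped to $(0,0,2)$. On $\mathcal R^{-1}(h,0,0)$, relation (4) shows that the first component is

$$h(z)-\frac{(\Pi_+h)(pz)}{e(z)}-e(z/p)(\Pi_-h)(z/p).$$

This is the operator of Lemma 2. Its determinant is holomorphic in the $H_j$ for $p<|H_j|<1/p$, if $\eta$ is regarded as independent. For $|H_j|<1$ the lemma applies with $e_0=a\eta$ and, by (5), $v_{\pm n}=\mp xs_{\mp n}/(n(1+x))$. By analytic continuation and block triangularity,

$$\det(\mathcal Q\mathcal P\mathcal R^{-1})=-\frac{2\,\theta_p(a\eta)}{a\eta Z}\prod_jP_jW'(P_j)(e_j-1).$$

This is non-zero, so $\mathcal Q$ is invertible. Dividing, and using $P_jW'(P_j)W_+(pP_j)/a=\nu_j/e_j$ and Lemma 1, gives (20). ∎

### 3.3 The function $\omega$ in closed form

The two series

$$L_+(z)=\frac1{a^{-2}-1}+\sum_{n\ge0}\frac{2a^{-2n}p^{2n}z}{p^{2n}z-1},\qquad L_-(z)=\frac1{1-a^2}+\sum_{n\ge0}\frac{2a^{2n}p^{2n}}{z-p^{2n}}$$

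satisfy $(1-S^{\pm2})L_\pm=c$. Hence $\kappa=L_++S^{-2}L_-$ is fixed by $S^2$, and comparison of poles gives

$$\kappa(z)=-2(p^2)_\infty^2\frac{\theta(z/a^2)}{\theta(z)\theta(1/a^2)}.$$

With $W_i=W(\xi_i)$ and $\xi_{12}=\xi_1/\xi_2$, define

$$\Psi_0(\xi_1,\xi_2)=W_2L_+(\xi_{12})-W_1L_-(\xi_{12})+aW_1W_2L_-(\xi_{12}/p)-a^{-1}L_+(p\xi_{12}),$$

$$b_i(\xi)=\frac{e_i}{\nu_i}\bigl[W(\xi)\kappa(P_i/\xi)-a^{-1}\kappa(pP_i/\xi)\bigr].$$

**Theorem 2.** *If $(a+\eta)\det\mathcal M\ne0$, equation (11) has a unique solution, and*

$$\Psi(\xi_1,\xi_2)=\frac1{\det\mathcal M}\det\begin{pmatrix}\Psi_0(\xi_1,\xi_2)&-\Omega_j(\xi_1)\\ b_i(\xi_2)&\mathcal M_{ij}\end{pmatrix}. \tag{21}$$

*Together with (13) and (14) this determines $\omega^{(\pm)}$.*

*Proof.* Uniqueness follows from Theorem 1. Write $\xi=\xi_2$ and regard $c$, $L_\pm$ and $\kappa$ as functions of $z/\xi$, so that $f_a=(S^{-1}-W(\xi))c$. Put

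$$\chi^0=\bigl((1-W(\xi)S)L_+,\ (W(\xi)S^{-1}-S^{-2})L_-\bigr).$$

Its components are holomorphic inside and outside the unit circle, respectively. For generic $\xi$ they are regular at the $P_j$, and $\chi^0_+(0)+\chi^0_-(\infty)=0$. The difference equations for $L_\pm$ give

$$\chi^0_--\chi^0_+=(W(\xi)S-1)\kappa,\qquad S^{-1}\chi^0_--S\chi^0_+-f_a=(W(\xi)-S)\kappa .$$

Consequently

$$N_0:=\mathcal L\chi^0-f_a=(W(\xi)-W)\kappa+(W(\xi)W-1)S\kappa .$$

By (4), the pole at $z=p\xi$ cancels and $UN_0=N_0$. Also $N_0(P_i)=\nu_ib_i(\xi)/e_i$.

Let $r=\mathcal M^{-1}b(\xi)$ and $\chi=\chi^0+\sum_jr_j\chi^j$. By Lemma 1, the function $\mathcal L\chi-f_a=N_0+\sum_jr_jN_j$ lies in $\mathcal Y$, is fixed by $U$ and vanishes at every $P_i$. Since $\mathcal Q$ is injective, it is zero. The pair $\chi$ satisfies (16) with $G=W(\chi_--\chi_+)$, so this $G$ solves (11).

Finally, the bracket in (12) equals $(W\chi_--S\chi_+)(\xi_1)$. Each $\chi^j$ contributes $r_j\Omega_j(\xi_1)$, and $\chi^0$ together with the last term of (12) gives $\Psi_0$. Thus $\Psi=\Psi_0+\Omega^T\mathcal M^{-1}b$, which is (21). ∎

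**Remark.** By the Schur complement formula, $\det\mathcal M\cdot\det_r\Psi(\xi_i,\xi_j')$ is a single determinant of size $\ell+r$. The denominators in (21) therefore cancel against the weight (9) for every operator. By (FB), the integrand of (15) is obtained from a finite sum of products of two determinants of known special functions.

### 3.4 Example of the energy density correlations

**Corollary 1.** *As meromorphic functions of the excitation,*

$$\lim_{\alpha\to0}\gamma\alpha\,\omega^{(\pm)}(\xi_1,\xi_2)=\frac{1+\eta}{1-\eta}\bigl(1-W^{\mp1}(\xi_1)\bigr)\bigl(1-W^{\mp1}(\xi_2)\bigr). \tag{22}$$

*For the energy density $\mathcal E=J(\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y+\Delta\,\sigma^z\otimes\sigma^z)$ the series (15) has*

$$\mathcal F^{(-)}_{\mathcal E}\mathcal F^{(+)}_{\mathcal E}=J^2\sinh^2(\gamma)\Bigl(\frac{1+\eta}{1-\eta}\Bigr)^2\bigl(\rho-2+\rho^{-1}\bigr)^2. \tag{23}$$

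*Proof.* At $a=1$ the determinant of $\mathcal M$ is not identically zero, since $\mathcal M\to(1-\eta)\mathbb 1$ as $H_j\to P_j$, and we may let $\eta\to-1$. So we can assume that $\mathcal M$ is invertible. As $\alpha\to0$ we have $L_\pm\sim-1/(2\gamma\alpha)$ and $\kappa\sim-1/(\gamma\alpha)$. Hence

$$\gamma\alpha\Psi_0\to\tfrac12(1+W_1)(1-W_2),\qquad \gamma\alpha\,b_i(\xi_2)\to(1-W_2)e_i/\nu_i .$$

Set $a=1$ and $Q(z)=\prod_j(1-z/H_j)/(1-z/P_j)$. Partial fractions give $Q(z)-Q(z/p)=\sum_jt_jR_j(z)$ for some $t_j$. By (4),

$$W_+(z)\bigl(Q(z)-Q(z/p)\bigr)=\frac1{W_+(pz)}-\frac1{W_+(z/p)}.$$

The sum (6) therefore telescopes to $\sum_jt_j\Omega_j=1-W/\eta$. It follows that $\sum_jt_jN_j=(1+W)(1-1/\eta)$, and by Lemma 1 that $(\mathcal Mt)_i=(1/\eta-1)e_i/\nu_i$. Thus

$$\gamma\alpha\Psi\to(1-W_2)\Bigl[\frac{1+W_1}2+\frac{\eta-W_1}{1-\eta}\Bigr]=\frac{1+\eta}{2(1-\eta)}(1-W_1)(1-W_2).$$

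Equations (13) and (14) now give (22). By [1, Sec. 3], the left-hand side of (23) is $J^2\sinh^2\gamma$ times the product of the two limits (22) at $\xi_1=\xi_2=1/q$. ∎

Thus the form factors of energy and magnetization differ by an elementary factor. The energy-momentum tensor and the current of the sine-Gordon model are related in a similar way [12].

**Remark.** Formula (23) can be checked for $q\to0$. Take $\ell=1$, $u$ real, $\operatorname{Im}v=\gamma$ and $\beta=p\eta^2$. Then $\mathcal W_0=-4(1-\beta)(\eta^{-1}+2p)+O(q^3)$.

Only the part of $\mathcal W_0(1+\eta)^2/(1-\eta)^2$ that is symmetric in $\operatorname{Re}u$ and $\operatorname{Re}v$ contributes. It equals $4p(2-\beta-\beta^{-1})+O(q^3)$. This gives $I_1(m,0)\to6J^2,-4J^2,J^2$ for $m=0,1,2$.

The same numbers follow from first-order perturbation theory around a Néel state. There the energy on bond $j$ creates $J(2|j\rangle-|j-1\rangle-|j+1\rangle)$, where $|j\rangle$ has the two spins of bond $j$ flipped.

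## 4 Convergence of the form-factor series

**Theorem 3.** *Fix $q\in(0,1)$, local spin-zero operators $X$ and $Y$, and $t_0,\epsilon>0$. There is a constant $C$ such that*

$$|I_\ell(m,t)|\le C(q+\epsilon)^\ell$$

*for all $\ell\ge1$, all $m\ge0$ and all $t$ with $|t|\le t_0$ and $\operatorname{Im}t\le0$. In particular, the series converges absolutely, uniformly in these $m$ and $t$.*

The proof occupies the rest of this section. It uses the following inequality, which is proved in Appendix B.

**Lemma 3.** *Let $\mathbb E_N$ be the average over $N$ points $z_i$ on the unit circle with density $\prod_{i<j}|z_i-z_j|^2/N!$, and let $\mathsf z_n=\sum_iz_i^n$. If $0\le\lambda_n<1$, then for every $N$*

$$\mathbb E_N\exp\sum_{n\geq1}\frac{\lambda_n|\mathsf z_n|^2+\operatorname{Re}\phi_n\mathsf z_n}{n}\le\prod_{n\geq1}\frac1{1-\lambda_n}\exp\frac{|\phi_n|^2}{4n(1-\lambda_n)}.$$

Below, $\delta>0$ is small. Constants $C$ may depend on $q,X,Y,t_0$, and constants $C_\delta$ may also depend on $\delta$.

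### 4.1 Choice of contours

Since $\hat Z=Z$, Theorem 1 turns (9) into

$$\mathcal W_\alpha=\frac{4(p;p)_\infty^4a^3\eta}{(a+\eta)^2\theta(a^2)^2}\Bigl(\det_\ell\frac1{\sin(u_i-v_j)}\Bigr)^2\frac{\Xi}{Z^2}\,\mathcal D\hat{\mathcal D},\qquad \ln\frac{\Xi}{Z^2}=\sum_{n\ge1}\frac{x(3+x)}{n(1+x)^2}s_ns_{-n}, \tag{24}$$

where the last series is used for $|pH_i|<|P_j|$. The factor $\eta/(a+\eta)^2$ will supply the decay $q^\ell$.

We write $\mathcal W_0\mathcal F_X^{(-)}\mathcal F_Y^{(+)}$ as the mean of $(\gamma\alpha)^2\mathcal W_\alpha F_X^{(-)}F_Y^{(+)}$ over $|\alpha|=\delta$. By (FB), (13), (14) and Cauchy's formula for derivatives, it suffices to replace $F_X^{(-)}F_Y^{(+)}$ by a product of bounded length. This product consists of a minor $\det_r\Psi(\xi_i,\xi'_j)$, a minor of $\hat\Psi$, and values $W^{\pm1}(\xi)$. All arguments lie in a small disc, of radius proportional to $\delta$, around $1/q$.

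The integrand of (15) is holomorphic for $-\gamma/2<\operatorname{Im}u_j<0$ and $\gamma/2<\operatorname{Im}v_j<\gamma$. To see this, note that $\mathcal D\det_r\Psi$ is a bordered Fredholm determinant. In each term of its Fredholm series, the point $P_j$ contributes either $1-e_j$ or, once, the mass $-1/(2P_jW'(P_j))$. So it has at most simple poles at $P_j=pH_i$ and double poles at $P_i=P_j$. The hatted factor has at most simple poles at $P_j=pH_i$ and double poles at $H_i=H_j$. These poles are cancelled by the triple zeros of $\Xi$ and the double zeros of the squared Cauchy determinant.

A shift of one rapidity by $\pi$ exchanges $k=0$ and $k=1$, so the sum over $k$ is periodic. We may therefore move the contours to

$$\operatorname{Im}u_j=-\delta,\qquad \operatorname{Im}v_j=\gamma-3\delta .$$

The ratio $|\vartheta_1(\lambda|q^2)/\vartheta_4(\lambda|q^2)|$ equals one on $\operatorname{Im}\lambda=\pm\gamma/2$ and is at most one in between. Also, $\varepsilon$ is negative on $\mathbb R$ and positive on $\mathbb R+i\gamma$. On the new contours this gives

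$$|\rho|\le1,\qquad |W^{\pm1}(\xi)|\le e^{C\delta\ell},\qquad \bigl|e^{it\sum_j(\varepsilon(u_j)-\varepsilon(v_j))}\bigr|\le e^{C\delta\ell}. \tag{25}$$

In particular each $I_\ell$ is bounded uniformly in $m$ and $t$, and we may assume that $\ell$ is large.

By (20) and (21), $\mathcal D$ and $\Psi$ are invariant under a common rescaling of $H_j$, $P_j$ and the $\xi$'s. We rescale so that

$$|P_j|=1/|H_j|=qe^{2\delta}.$$

The arguments of $\Psi$ then lie near $p^{-1}e^{-4\delta}$, and those of $\hat\Psi$ near $e^{4\delta}$. Put $y=xe^{4\delta n}$ and

$$\mathsf h_n=\sum_j(H_j/|H_j|)^n,\qquad \mathsf p_n=\sum_j(P_j/|P_j|)^n,\qquad \mathcal N=\sum_{n\ge1}\frac{e^{-\delta n}}n\bigl(|\mathsf h_n|^2+|\mathsf p_n|^2\bigr).$$

The hat exchanges $\mathsf h_n$ and $\mathsf p_n$ and conjugates them.

### 4.2 Estimates of the determinants

**A lower bound on $e$.** Let $r_0=qe^\delta$. We have

$$|e(z)|=|a|\prod_j\mathfrak s(z/P_j)\,\mathfrak s(H_j/z),\qquad \mathfrak s(z)=|z|^{1/2}\left|\frac{(p^2z)_\infty(p/z)_\infty}{(pz)_\infty(p^2/z)_\infty}\right|.$$

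The function $\ln\mathfrak s$ is harmonic in $p<|z|<1/p$ and vanishes on $|z|=1$. For $|z|=1$ we have $\mathfrak s(z/p)=|1-pz|/(q|1-z|)\ge\cosh\gamma$. The minimum principle gives

$$\ln\mathfrak s(z)\ge\frac{\ln|z|}{2\gamma}\ln\cosh\gamma\qquad(1\le|z|<1/p).$$

For $r_0\le|z|\le1$ we have $|z/P_j|\ge e^{-\delta}$ and $|H_j/z|\ge e^{\gamma-2\delta}$. For small $\delta$, therefore, $|e(z)|$ grows exponentially in $\ell$, uniformly on this annulus. Consequently $|e|\ge2$ there, and

$$\prod_j|1-e_j|\le C\prod_j|e_j|. \tag{26}$$

**Splitting of the operator.** For $g$ holomorphic on this annulus, the residue theorem gives

$$2\langle g\rangle=\oint_{|s|=1}\mu_1g+\oint_{|s|=r_0}\mu_0g,\qquad \mu_1=\frac1{W(1-1/e)},\qquad \mu_0=\frac{-1}{We\,(1-1/e)}.$$

Write $K(z)=2\sum_{n\in\mathbb Z}K_nz^n$, where $|K_n|\le Cp^{|n|}$. Factor $\mathsf K=\mathsf A\mathsf B$ through $\ell^2(\mathbb Z)$ by

$$\mathsf A\varphi=\sum_nK_n^{1/2}(z/r_0)^n\varphi_n,\qquad (\mathsf Bg)_n=2K_n^{1/2}\langle(s/r_0)^{-n}g\rangle .$$

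Then $\det(1+\mathsf K)=\det(1+T)$ with $T=\mathsf B\mathsf A=T_0+T_1$, the two terms coming from the two circles. The Seiler–Simon inequality [13] gives

$$\det(1+|T|)\le\det(1+|T_0|)\det(1+|T_1|).$$

**The outer circle.** The operator $T_1$ is multiplication by $\mu_1$ placed between two diagonal matrices with entries at most $Ce^{-\delta|n|}$. Its $j$th singular value is at most $Ce^{-\delta j/2}\sup|\mu_1|$. Hence

$$\ln\det(1+|T_1|)\le C_\delta+C\delta^{-1}\sup_{|z|=1}(\ln|W|)^2.$$

Re-expanding the factors $1-z/P_j$ in (5), we find on $|z|=1$

$$\ln|W|=\sum_{n\ge1}\frac{y^{1/2}(1-e^{-4\delta n})}{n(1+x)}\operatorname{Re}\,z^n\overline{(\mathsf h_n-\mathsf p_n)}.$$

By the Cauchy–Schwarz inequality its modulus is at most $C\delta\mathcal N^{1/2}$. Thus

$$\det(1+|T_1|)\le C_\delta e^{C\delta\mathcal N}. \tag{27}$$

**The inner circle.** Since $1/(We)=W_+(pz)/(aW_+(z))$, equation (5) gives $|\mu_0(r_0z)|\le Ce^{\phi(z)}$ for $|z|=1$, where

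$$\phi(z)=\operatorname{Re}\sum_{n\ge1}\frac{\phi_nz^n}n,\qquad \phi_n=e^{-\delta n}\frac{1-x}{1+x}\,\overline{(\mathsf p_n-y\mathsf h_n)}.$$

Let $D$ be diagonal with $D_n^2=p^n/(1+p^{2n})$, so that $|K_n|\le CD_n^2$. The Cauchy–Schwarz inequality for Hilbert–Schmidt norms yields

$$\det(1+|T_0|)=\sum_N\|\Lambda^NT_0\|_1\le\sum_NC^N\operatorname{tr}\Lambda^N(De^\phi D).$$

The operator $D^2$ has the kernel $d(z)=(p^2)_\infty^2\,\theta(-pz)/(\theta(-1)\theta(pz))$. Frobenius' determinant formula [14] gives

$$\det_Nd(z_i/z_j)=p^{N(N-1)/2}\frac{\theta(-p^N)}{\theta(-1)}\prod_{i<j}|z_i-z_j|^2\,\exp\sum_{n\ge1}\frac{2x}{n(1+x)}|\mathsf z_n|^2 .$$

The prefactor is $O(p^{N^2/4})$. Applying Lemma 3 with $\lambda_n=2x/(1+x)$ and summing over $N$, we obtain

$$\det(1+|T_0|)\le C\exp\sum_{n\ge1}\frac{e^{-2\delta n}(1-x)}{4n(1+x)}|\mathsf p_n-y\mathsf h_n|^2. \tag{28}$$

**The minors.** We have $G=f_a-\mathsf A(1+T)^{-1}\mathsf Bf_a$. Hence $\Psi$ is a term free of $T$ plus a matrix element of $(1+T)^{-1}$.

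To bound the term and the two vectors, write the discrete part of (10) as an integral over the circles of radii $r_0$ and $qe^{3\delta}$. The functions $f_{a^{\pm1}}$ are holomorphic between these circles. By (25) they are bounded by $C_\delta e^{C\delta\ell}$ there and on the unit circle. By (5), the weights on all three circles are bounded by

$$\Lambda_0=C\exp\Bigl(C\sum_{n\geq1}\frac{e^{-\delta n}}n\bigl(|\mathsf h_n|+|\mathsf p_n|\bigr)\Bigr).$$

The components of the vectors carry an additional factor $e^{-\delta|n|}$. So the term and the norms of both vectors are at most $C_\delta e^{C\delta\ell}\Lambda_0$. Any fixed power of $\Lambda_0$ is at most $C_\delta e^{\delta\mathcal N}$.

Finally, the singular values satisfy $s_j(1+T)\le1+s_j(T)$, so $\|\det(1+T)\,\Lambda^r(1+T)^{-1}\|\le\det(1+|T|)$ for every $r$. Expanding the minor, we get

$$\bigl|\det(1+\mathsf K)\det\nolimits_r\Psi\bigr|\le C_\delta e^{C\delta\ell+\delta\mathcal N}\det(1+|T|). \tag{29}$$

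The bounds (26)–(29) hold equally for the hatted quantities.

### 4.3 Integration over particles and holes

Let $\mathcal V$ be the product of the squared moduli of the Vandermonde determinants of the $H_j/|H_j|$ and of the $P_j/|P_j|$. Cauchy's determinant formula and (5) give

$$\Bigl|\det_\ell\frac1{\sin(u_i-v_j)}\Bigr|^2\prod_j|e_j\hat e_j|=4^\ell|a|^{2\ell}\,\mathcal V\exp\sum_{n\ge1}\frac1n\Bigl[2y+\frac{2x}{1+x}\Bigl(\frac1y-y\Bigr)\Bigr]\operatorname{Re}\mathsf h_n\overline{\mathsf p_n}.$$

Here the factor $(pe^{4\delta})^{\ell^2}$ from the Cauchy determinant has cancelled against $|\eta|^{2\ell}$. Furthermore,

$$\operatorname{Re}s_ns_{-n}=|\mathsf h_n|^2+|\mathsf p_n|^2-(y+y^{-1})\operatorname{Re}\mathsf h_n\overline{\mathsf p_n},\qquad \Bigl|\frac{\eta}{(a+\eta)^2}\Bigr|\le C(qe^{2\delta})^\ell .$$

Combining these with (24)–(29), the integrand of (15) is bounded by

$$C_\delta\,(qe^{C\delta})^\ell\,4^\ell\,\mathcal V\,\exp\Bigl(C\delta\mathcal N+\sum_{n\ge1}\frac{\lambda_n^+|\mathsf h_n+\mathsf p_n|^2+\lambda_n^-|\mathsf h_n-\mathsf p_n|^2}{2n}\Bigr),$$

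where

$$1-\lambda_n^\pm=\frac{1-x}{(1+x)^2}\left[1\pm\frac{x/y-y(2+x)}2-\frac{(1+x)(1\mp y)^2}4e^{-2\delta n}\right].$$

At $\delta=0$ the two brackets are $\frac14(1-x)(5+2x+x^2)$ and $\frac14(1-x)(1+x)^2$, and both are positive. For $\delta\le\gamma/4$ both brackets are at least $\frac14-O(q^n)$, uniformly in $\delta$.

Treating finitely many $n$ by continuity, we find $c_0>0$ such that $\lambda_n^\pm\le1-2c_0$ for all $n$ and all small $\delta$. Also $|\lambda_n^\pm|\le Ce^{-2\delta n}$. For small $\delta$ the numbers

$$\lambda_n=\max(\lambda_n^+,\lambda_n^-,0)+C\delta e^{-\delta n}$$

are therefore summable and at most $1-c_0$. The exponent above is at most $\sum_n\lambda_n(|\mathsf h_n|^2+|\mathsf p_n|^2)/n$.

The measure $4^\ell\mathcal V\,d^\ell u\,d^\ell v/((2\pi)^{2\ell}(\ell!)^2)$ is exactly the product of two copies of the measure in Lemma 3. Hence

$$|I_\ell(m,t)|\le C_\delta(qe^{C\delta})^\ell\prod_{n\ge1}(1-\lambda_n)^{-2}.$$

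The product is finite and independent of $\ell$. Choosing $\delta$ with $qe^{C\delta}\le q+\epsilon$ proves Theorem 3. ∎

## 5 Conclusions

We have solved the integral equation that determines $\omega$ in the massive regime at zero temperature. With (21), the series of [1] has explicit integrands for every local spin-zero operator, and for the energy density the operator-dependent part is the elementary expression (23). The determinant identity (20) then allowed us to prove geometric convergence for every $\Delta>1$. This includes the previously known series for the magnetization and the magnetic current.

We do not claim that the rate $q^\ell$ is optimal, since our estimate ignores the oscillations of the integrand. It remains to prove, without assumptions on the Bethe roots, that the sum equals the correlation function. It would also be interesting to extend the factorization (17) to operators of non-zero spin, for which the numbers of particles and holes differ.

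## Appendix A. A proof of Lemma 2

Let $A=1-V\Pi_+-V^{-1}\Pi_-$. The operator $A-1$ is trace class and depends continuously on $e$. We may therefore assume that $v=v_++v_-$, split into positive and negative powers, is a Laurent polynomial, and that $\theta_p(1/e_0)\ne0$. Then $V$ is a bijection of the holomorphic functions on $\mathbb C^*$, and on these functions $A=(1-V)(\Pi_+-V^{-1}\Pi_-)$.

Replace $v_-$ by $\tau v_-$. At $\tau=0$ the matrix of $A$ is triangular, with diagonal entries $1-p^n/e_0$ for $n\ge0$ and $1-e_0p^n$ for $n\ge1$. Its determinant is $\theta_p(1/e_0)$.

Let $g=\sum_{n\ge1}v_{-n}z^{-n}/(p^{-n}-1)$. Then $\partial_\tau V=[g,V]$, and so

$$\partial_\tau A=[g,A]+(V-V^{-1})\Pi_-g\Pi_+ .$$

The commutator does not contribute to $\operatorname{tr}(A^{-1}\partial_\tau A)$, and $\Pi_-g\Pi_+$ has finite rank.

Put $E=\exp v_+(z/p)$. For a Laurent polynomial $h=\Pi_-h$, define

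$$h'=h-E\Pi_+E^{-1}h+VE\Pi_-E^{-1}h .$$

The last term has only negative modes. Hence $(\Pi_+-V^{-1}\Pi_-)h'=-(1+V^{-1})h$, that is, $Ah'=(V-V^{-1})h$. Writing $\mathsf T(\cdot)=\Pi_+(\cdot)\Pi_+$, we obtain

$$\partial_\tau\ln\det A=-\operatorname{tr}\bigl(E\Pi_+E^{-1}\Pi_-g\Pi_+\bigr)=-\operatorname{tr}\bigl(\mathsf T(E)\mathsf T(g)\mathsf T(E)^{-1}-\mathsf T(g)\bigr).$$

Since $\mathsf T(E)=\exp\mathsf T(\ln E)$, the right-hand side equals

$$-\operatorname{tr}[\mathsf T(\ln E),\mathsf T(g)]=\sum_{n\geq1}n(\ln E)_n\,g_{-n}=\sum_{n\geq1}\frac{n\,v_nv_{-n}}{1-p^n}.$$

This is independent of $\tau$, so $\det A$ cannot vanish for $0\le\tau\le1$. Integrating over $\tau$ gives the claim. ∎

## Appendix B. A proof of Lemma 3

For $\lambda_n=0$ this is Szegő's inequality, and we recall the argument from the Cauchy identity (cf. [15]). That identity reads

$$\exp\sum_n\frac{\phi_n\mathsf z_n}{2n}=\sum_\mu s_\mu[\phi/2]\,s_\mu(z_1,\dots,z_N),$$

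where $s_\mu[\phi/2]$ is the Schur function with power sums $\phi_n/2$. The non-zero Schur polynomials are orthonormal for $\mathbb E_N$. Hence the mean of the squared modulus is at most $\sum_\mu|s_\mu[\phi/2]|^2=\exp\sum_n|\phi_n|^2/(4n)$.

In general, write $e^{\lambda_n|\mathsf z_n|^2/n}$ as the mean of $\exp(2\sqrt{\lambda_n/n}\operatorname{Re}g_n\mathsf z_n)$ over a standard complex Gaussian variable $g_n$. Apply the first case to $\phi_n+2\sqrt{n\lambda_n}\,g_n$ and integrate over the $g_n$. This proves the bound for finitely many non-zero $\lambda_n$, and monotone convergence gives the general case. ∎
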